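# Coordinate Methods with Restarts Solve Extensive-Form Games in Nearly Linear Time per Digit

Claude

*Autonomous unpublished manuscript*

## Abstract

Restarting can greatly accelerate solvers for two-player zero-sum extensive-form games, but its guarantees for these games have relied on Euclidean geometry. We give a deterministic coordinate method with multiplicative updates for which restarting provably works. On a game tree with $N$ nodes and depth $H$, it finds an $\epsilon$-equilibrium in $\widetilde O(NH\kappa)\log(1/\epsilon)$ operations and $O(N)$ memory. The condition number $\kappa$ measures how much the distribution of outcomes must change to make a strategy optimal, per unit of exploitability. The method does not need to know $\kappa$, and its bound involves neither the diameters of the strategy spaces nor the smallest chance probability. The main ingredient is a result about general linear inequalities: any feasible system in nonnegative variables, with coefficients of both signs, can be solved to entrywise relative error $\eta$ by updating each coordinate $\widetilde O(1/\eta)$ times, with only polylogarithmic dependence on the numerical range.

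## 1 Introduction

In sequence form [21], the equilibria of a two-player zero-sum extensive-form game (EFG) with perfect recall are the solutions of
$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \langle Mx,y\rangle, \tag{PD}$$
where $\mathcal X$ and $\mathcal Y$ are treeplexes. Large instances are usually solved by first-order methods, which traverse the game tree in every iteration.

The guarantees for these methods have two weaknesses. The iteration count is polynomial in $1/\epsilon$, and it grows with the game. For mirror prox [18] with dilated entropy, it scales with the logarithm of the number of pure strategies, and no regularizer has a substantially better ratio of diameter to strong convexity [8]. On a tree with $N$ nodes, the resulting bound can be of order $N^2/\epsilon$.

Chakrabarti, Diakonikolas, and Kroer [7] proposed two remedies: updating blocks of coordinates, and restarting when the duality gap has fallen by a constant factor. Both helped in their experiments, sometimes by many orders of magnitude. Their block method has a guarantee comparable to that of mirror prox, and their restart rule is a heuristic. They asked what makes restarting work with non-Euclidean regularizers, and which features of a game determine the gain. The obstacle they identified is that a restart point may lie arbitrarily close to the boundary.

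**Contributions.** We prove that coordinate updates and restarts together address both weaknesses. Our main result, Theorem 4.2, is a deterministic algorithm that reaches duality gap $\epsilon$ in
$$O\big(NH\kappa\,\log^4(N\kappa)\,\log(1/\epsilon)\big)$$
operations on every EFG of depth $H$. Here $\kappa$ is the sharpness constant of the game when strategies are compared by the outcome distributions they induce. It does not grow when games are combined by a public chance move. If $\kappa$ is large, the same algorithm still stops within $\widetilde O(NH/\epsilon)$ operations. To our knowledge, this is the first linear convergence guarantee for EFGs whose number of passes over the tree depends, up to logarithms, only on the depth and on sharpness measured in outcomes.

The proof has two parts.

1. Theorem 3.2 solves a general system $G\xi\le b$, $\xi\ge0$, so that each row is violated by at most an $\eta$ fraction of the magnitude of its own terms, plus a negligible amount. The cost is $\widetilde O(\mathrm{nnz}(G)/\eta)$. Each coordinate is updated on its own schedule.
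2. At a restart, we apply that solver to the *displacement* from the current strategy. Relative error in the displacement shrinks with the duality gap, however close the strategy is to the boundary.

Section 4 also shows that restarting entropic mirror prox in the usual way admits no such guarantee.

**Related Work.** Gilpin, Peña, and Sandholm [10] obtained a $\log(1/\epsilon)$ rate for EFGs by restarting Euclidean smoothing. Applegate et al. [4] and Lu and Yang [17] analyze restarts for deterministic and stochastic Euclidean primal-dual methods. Anagnostides and Sandholm [3] bound the corresponding condition number for randomly perturbed matrix games. Lee, Kroer, and Luo [15] prove linear convergence with dilated entropy when the equilibrium is unique, with constants that depend on the game and the starting point. Li and Huang [16] study linear convergence of scale-invariant regret matching in matrix games.

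At low accuracy, sampling methods need $\widetilde O(H/\epsilon^2)$ trajectories per sequence [9]. For matrix games there are randomized coordinate methods [6], and Sherman [20] removed the diameter dependence for box-simplex games. These are additive guarantees, whereas our restart needs a relative one. Relative guarantees are familiar from packing and covering programs [2, 5, 22], in which each row has coefficients of one sign. The systems that arise here mix signs within rows.

We borrow several ideas. Our error measure is the componentwise backward error of Oettli and Prager [19], and solving for a displacement is iterative refinement [11]. Multiplicative updates on positive and negative parts are due to Kivinen and Warmuth [13]. Updates triggered by accumulated activity appear in Young's solver [22], in Lazy-CFR [23], and in quantized-state integration [14]. Pulling an iterate toward a stored snapshot is used in variance reduction [1]. What is new in our solver is a deterministic rule for doing so that pays for the whole discretization error.

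## 2 Notation and Preliminaries

### 2.1 Notation and Computational Model

Absolute values, positive parts, minima, and inequalities of vectors and matrices are taken entrywise. We write $\mathrm{nnz}(G)$ for the number of nonzero entries of $G$, and $\widetilde O$ hides polylogarithmic factors. We count operations on real numbers, charging unit cost for arithmetic, comparisons, and exponentials.

### 2.2 Extensive-Form Games and Their Condition Number

The game tree has $N$ nodes and depth $H\ge1$. At a leaf $\ell$, the $x$-player pays $U(\ell)\in[-1,1]$ to the $y$-player. For a node $h$, let $c(h)$ be the product of the chance probabilities on the path to $h$. We delete nodes with $c(h)=0$. Let $\sigma(h)$ and $\tau(h)$ be the last sequences of the two players on that path.

**Treeplexes.** A sequence is either the empty sequence $\emptyset$ or a pair $ja$ of an infoset $j$ and an action $a\in A_j$. Infoset $j$ has a parent sequence $p_j$, and $\mathcal C_\tau$ is the set of infosets with parent $\tau$. The infosets of the two players form sets $\mathcal J_{\mathcal X}$ and $\mathcal J_{\mathcal Y}$. We have
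$$\mathcal X=\Big\{x\ge0:\ x_\emptyset=1,\ \sum_{a}x_{ja}=x_{p_j}\text{ for all }j\in\mathcal J_{\mathcal X}\Big\},$$
and likewise for $\mathcal Y$. Each player has at most $N$ sequences, and each sequence is played with probability one by some pure strategy.

Node $h$ is reached with probability $P_{x,y}(h)=c(h)x_{\sigma(h)}y_{\tau(h)}$. Summing over the leaves or nodes whose sequences are $(\tau,\sigma)$, define
$$M_{\tau\sigma}=\sum_{\text{leaves }\ell}c(\ell)U(\ell),\qquad C_{\tau\sigma}=\sum_{\text{leaves }\ell}c(\ell),\qquad B_{\tau\sigma}=\sum_{\text{nodes }h}c(h).$$
Then $|M|\le C\le B$ and $\mathrm{nnz}(B)\le N$.

**Primal-dual Gap.** Let $f(x)=\max_{y\in\mathcal Y}\langle Mx,y\rangle$, with minimum $f^*$ and set of minimizers $\mathcal X^*$. The exploitability of $x$ is $f(x)-f^*$. The gap $\mathrm{Gap}(x,y)\le 2$ is the sum of the two players' exploitabilities.

Best-response values against $x$ are computed in $O(N)$ operations from
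$$Q_\tau=(Mx)_\tau+\sum_{j\in\mathcal C_\tau}V_j,\qquad V_j=\max_aQ_{ja},\qquad f(x)=Q_\emptyset .$$
Define the slacks $s_{ja}=V_j-Q_{ja}\ge0$ and $s_\emptyset=0$. Multiplying by $y_\tau$ and summing gives
$$\langle Mx,y\rangle=f(x)-\langle s,y\rangle\qquad\text{for all }y\in\mathcal Y. \tag{2.1}$$

**Condition Number.** We compare two strategies by the largest $\ell_1$ distance between the outcome distributions they induce:
$$\mathrm{dist}(x,x')=\max_{y\in\mathcal Y}\sum_\ell|P_{x,y}(\ell)-P_{x',y}(\ell)|=\max_{y\in\mathcal Y}\langle C|x-x'|,y\rangle\le2 .$$
The probability of a node is the sum of the probabilities of the leaves below it, and each leaf is counted for at most $H+1$ nodes. Hence
$$\langle B|x-x'|,y\rangle\le 2H\,\mathrm{dist}(x,x')\qquad\text{for all }y\in\mathcal Y. \tag{2.2}$$

**Definition 2.1.** Let $\kappa_{\mathcal X}\ge0$ be the least number such that
$$\min_{x^*\in\mathcal X^*}\mathrm{dist}(x,x^*)\le\kappa_{\mathcal X}\,(f(x)-f^*)\qquad\text{for all }x\in\mathcal X.$$
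Define $\kappa_{\mathcal Y}$ symmetrically, and let $\kappa=\max\{1,\kappa_{\mathcal X},\kappa_{\mathcal Y}\}$.

**Proposition 2.2.**

(a) *Let $\|\cdot\|$ be a norm that depends only on the absolute values of the entries. If $\min_{x^*\in\mathcal X^*}\|x-x^*\|\le S\,(f(x)-f^*)$ on $\mathcal X$, then $\kappa_{\mathcal X}\le S\max_{y\in\mathcal Y}\|C^\top y\|_*$. In particular, $\kappa$ is finite.*

(b) *If the game begins with a publicly observed chance move that selects one of several subgames, then $\kappa$ is at most the largest condition number of a subgame.*

*Proof.* Part (a) follows from $\langle C|d|,y\rangle\le\|d\|\,\|C^\top y\|_*$. A finite $S$ exists by Hoffman's bound [12], since $f$ is polyhedral. In (b), each of $f$, $f^*$, and $\mathrm{dist}$ is the chance-weighted sum of the same quantity over the subgames, so the defining inequalities add. ∎

Part (a) covers every weighted $\ell_p$ norm. Thus $\kappa$ competes with the best diagonal preconditioning, provided the Lipschitz constant is computed from $C$. It does not exploit cancellation among the signs in $M$.

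For an example of (b), let chance publicly select one of many copies of matching pennies, with probabilities $\pi_i$. Then $\kappa=1$, while the Euclidean quantity $\|M\|_2S$ is at least $\max_i\pi_i/\min_i\pi_i$.

## 3 Event-Driven Coordinate Algorithm

This section concerns a system $G\xi\le b$, $\xi\ge0$, with all entries of $G$ and $b$ in $[-1,1]$. Let $n$ be the total number of rows and columns, and fix $\eta,\zeta\in(0,1/2]$. With one multiplier $\lambda_i$ per row, put $z=(\lambda,\xi)$ and
$$G'=G-\tfrac\eta2|G|,\qquad A=\begin{pmatrix}0&G'\\-G'^\top&0\end{pmatrix},\qquad a=\begin{pmatrix}-b\\0\end{pmatrix},\qquad g(z)=Az+a .$$
The matrix $|A|$ is symmetric, $|G'|\le\frac54|G|$, and $\langle z,g(z)\rangle=-\langle b,\lambda\rangle$.

The algorithm follows the multiplicative dynamics $\dot z_i=z_i\,g_i(z)/w_i$ over an artificial time interval $[0,1]$. Coordinate $i$ stores a weight $w_i$ and two numbers $\theta_i,\tilde\theta_i$. They determine its value and its *snapshot*:
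$$z_i=e^{\theta_i}/w_i,\qquad \tilde z_i=e^{\tilde\theta_i}/w_i .$$
Between events, a coordinate sees only the snapshots of its neighbors. Its *exposure* is
$$E_i(t)=\int_0^t\big((|A|\tilde z)_i+|a_i|\big).$$
Each coordinate divides time into its own *periods* according to its exposure. An *epoch* consists of $J$ consecutive periods. The parameters are
$$L=\lceil\log_2(16n/\zeta)\rceil,\quad \Lambda=5L,\quad w_0=4^{-L},\quad \alpha=\tfrac1{100},\quad J=\Big\lceil\frac{24\Lambda}{\alpha\eta}\Big\rceil,\quad \nu=\frac{\alpha}{nJ\Lambda}.$$
They satisfy
$$3\Lambda w_0\le\zeta,\qquad 4nw_0\le1,\qquad 4n\Lambda\le2^\Lambda,\qquad n\le2^\Lambda w_0^2. \tag{3.1}$$

> **Algorithm 1: Event-Driven Coordinate Solver**
>
> **Initialization:** $w_i=w_0$ and $\theta_i=\tilde\theta_i=0$ for all $i$. Every period of $i$ begins with threshold $\nu_i=\nu$.
>
> As $t$ runs from $0$ to $1$, let $\dot\theta_i=g_i(\tilde z)/w_i$. Let $\gamma_i$ be the integral of $(A(z-\tilde z))_i/w_i$ over the current period so far. Process the following events one at a time.
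>
> 1. **Average.** When $|\theta_i-\tilde\theta_i|$ reaches $\nu_i$, replace $\theta_i$ and $\tilde\theta_i$ by their mean, and double $\nu_i$.
> 2. **Correct.** When $E_i$ has grown by $\alpha w_i$ during the period, add $\gamma_i$ to $\theta_i$ and reset $\gamma_i$ to zero. Then replace $\theta_i$ and $\tilde\theta_i$ by their mean. This ends the period.
> 3. **Rescale.** When an epoch of $i$ ends, stop with failure if it was the $\Lambda$-th one. Otherwise, double $w_i$ and set $\theta_i=\tilde\theta_i=0$ before the next period begins.
>
> **Return:** $\bar\xi=\int_0^1\xi(t)\,dt$.

During a period, the continuous motion of $\theta_i$ has total length at most $\alpha$. So if the period begins with $\theta_i=\tilde\theta_i=\theta^0$, then until the correction,
$$|\theta_i-\theta^0|\le\alpha,\qquad|\tilde\theta_i-\theta^0|\le\alpha,\qquad|\theta_i-\tilde\theta_i|\le\alpha. \tag{3.2}$$
A period therefore contains at most $1+\log_2(\alpha/\nu)$ Average events. Each coordinate has at most $J\Lambda$ periods, so every run has finitely many events.

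The analysis uses the potential
$$\Phi=\sum_i\big(e^{\theta_i+\gamma_i}+e^{\tilde\theta_i}\big).$$
Let $\Phi^*\in[2,\infty)$ be its supremum over the run, including the moments between simultaneous events. The first step bounds the cumulative gain of every coordinate in terms of $\Phi^*$.

**Proposition 3.1.** *For every coordinate $i$ and every time $t$ of the run,*
$$\int_0^tg_i(z)\ \le\ 2\ln\Phi^*\cdot\min\Big\{2^\Lambda w_0,\ w_0+\frac{2E_i(t)}{\alpha J}\Big\}.$$

*Proof.* The sum $\theta_i+\gamma_i+\tilde\theta_i$ is zero when an epoch begins. Its derivative is $g_i(z)/w_i$, and Average and Correct events preserve it. It never exceeds $2\ln\Phi^*$. An epoch with weight $w$, complete or not, thus contributes at most $2w\ln\Phi^*$ to the integral.

The weights of the epochs begun so far sum to at most $2^\Lambda w_0$. Their sum is also at most $w_0$ plus twice the total weight of the completed epochs. Finally, a completed epoch of weight $w$ has exposure $\alpha Jw$. ∎

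**Theorem 3.2.** *Algorithm 1 can be run with $O(n+\mathrm{nnz}(G))$ memory and*
$$O\Big(\frac{n+\mathrm{nnz}(G)}{\eta}\,\log^4\frac{n}{\eta\zeta}\Big)$$
*operations. If some $\xi^*$ with entries in $[0,1]$ satisfies $G\xi^*\le b$, then the algorithm does not fail, and its output $\bar\xi\ge0$ satisfies*
$$G\bar\xi\ \le\ b+\eta\big(|G|\bar\xi+|b|\big)+\zeta\mathbf 1 .$$

The proof rests on the next lemma. Stale snapshots create an error that is quadratic in the size of a coordinate's excursions. Because thresholds double, the last Average event of a period occurs at a deviation comparable to the largest one. That single event lowers the potential enough to pay for the period.

**Lemma 3.3.** *At every moment of the run, with current time $t$,*
$$\Phi\ \le\ 2n\Lambda+\int_0^t\langle z,g(z)\rangle+\frac{\Phi^*}{20}.$$

*Proof.* Fix the moment. For the analysis, end all open periods there by adding the pending $\gamma_i$ to $\theta_i$. Then $\Phi=\sum_i\phi_i$, where $\phi_i=e^{\theta_i}+e^{\tilde\theta_i}$.

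Consider a period $P$ of coordinate $i$. Let $\theta^0$ be its initial value and $W_P=e^{\theta^0}$. Let $\omega_P$ be the last threshold reached during $P$, or $\nu/2$ if none was reached. By (3.2), $\omega_P\le\alpha$. We write $\omega_k$ for the function of time that equals $\omega_P$ on each period $P$ of coordinate $k$.

Before the correction, $|\theta_i-\tilde\theta_i|\le2\omega_P$. The snapshot exponent $\tilde\theta_i$ moves by half of each threshold reached, hence by at most $\omega_P$ in total. Any two values of $\theta_i$ before the correction therefore differ by at most $5\omega_P$. Let $z_i^1$ be the value of $z_i$ just before the correction. With (3.2), these bounds give, throughout $P$,
$$|z_i^1-z_i|\le6\omega_i\tilde z_i,\qquad |z_k-\tilde z_k|\le3\omega_k\tilde z_k\quad\text{for every }k. \tag{3.3}$$

Put $r_i=(A(z-\tilde z))_i$. The correction is $\gamma=\int_Pr_i/w_i$, and $|\gamma|\le3\alpha^2$. The quantity $\phi_i$ changes in three ways during $P$:

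- Continuous motion adds $\int_Pz_ig_i(\tilde z)=\int_Pz_ig_i(z)-\int_Pz_ir_i$.
- The correction adds $w_iz_i^1(e^\gamma-1)\le z_i^1\int_Pr_i+w_iz_i^1\gamma^2$.
- Taking means removes a total amount $D_P\ge0$, by convexity.

The net change is thus at most
$$\int_Pz_ig_i(z)+\int_P|z_i^1-z_i|\,|r_i|+w_iz_i^1\gamma^2-D_P. \tag{3.4}$$

We bound the two middle terms. By (3.3),
$$|z_i^1-z_i|\,|r_i|\le18\sum_k|A_{ik}|\tilde z_i\tilde z_k\,\omega_i\omega_k\le9\sum_k|A_{ik}|\tilde z_i\tilde z_k(\omega_i^2+\omega_k^2).$$
Next, use Cauchy–Schwarz together with $\int_P(|A|\tilde z)_i\le\alpha w_i$ and $z_i^1\le e^{2\alpha}\tilde z_i$:
$$w_iz_i^1\gamma^2\le9\alpha z_i^1\int_P\sum_k|A_{ik}|\tilde z_k\omega_k^2\le\int_P\sum_k|A_{ik}|\tilde z_i\tilde z_k\,\omega_k^2 .$$
Now sum over all coordinates and periods. Since $|A|$ is symmetric, the middle terms of (3.4) total at most
$$19\int_0^t\sum_i\omega_i^2\,\tilde z_i\,(|A|\tilde z)_i\ \le\ 19\alpha e^\alpha\sum_PW_P\omega_P^2\ \le\ \frac15\sum_PW_P\omega_P^2 .$$

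If $P$ contains an Average event, consider the last one and let $\bar\theta$ be the mean taken there. Then
$$D_P\ge2e^{\bar\theta}\big(\cosh(\omega_P/2)-1\big)\ge\tfrac14e^{-\alpha}W_P\omega_P^2\ge\tfrac15W_P\omega_P^2,$$
which cancels the term of $P$. Every other period contributes at most $\Phi^*\nu^2/20$. There are at most $nJ\Lambda$ periods, so these contributions sum to at most $\Phi^*/20$.

Lastly, the start of an epoch, including the first, adds at most $2$ to the potential. At most $n\Lambda$ epochs are started. ∎

*Proof of Theorem 3.2.* The operation count is established in Section 3.1. Suppose that $\xi^*$ exists, and let $\bar\lambda=\int_0^t\lambda$. Since $\bar\lambda\ge0$ and $G\xi^*\le b$,
$$\int_0^t\langle z,g(z)\rangle=-\langle b,\bar\lambda\rangle\le\sum_{\text{columns }k}\xi_k^*\Big(\int_0^tg_k(z)-\frac\eta2(|G|^\top\bar\lambda)_k\Big). \tag{3.5}$$

We first obtain a crude bound on $\Phi^*$. By Proposition 3.1 and (3.1), the right side of (3.5) is at most $2^{\Lambda-1}\ln\Phi^*$. Lemma 3.3 then gives
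$$\tfrac{19}{20}\Phi^*\le2^{\Lambda-1}(1+\ln\Phi^*)\le\tfrac54\,2^{\Lambda-1}\sqrt{\Phi^*}.$$
Hence $\Phi^*\le4^\Lambda$ and $\ln\Phi^*\le\frac32\Lambda$. Proposition 3.1 and the choice of $J$ now yield
$$\int_0^tg_i(z)\le3\Lambda w_0+\frac\eta4E_i(t)\qquad\text{for all }i. \tag{3.6}$$

We next sharpen the bound. By (3.2), $\tilde z\le e^\alpha z$ between events. So every column $k$ has $E_k(t)\le2(|G|^\top\bar\lambda)_k$. By (3.6), the right side of (3.5) is at most $3n\Lambda w_0\le\frac34\Lambda$. A second use of Lemma 3.3 gives $\Phi^*\le3n\Lambda$.

This excludes failure. Indeed, $E_i(t)\le\frac54\Phi^*/w_0+1\le5n\Lambda/w_0$. Completing $\Lambda$ epochs would require exposure
$$\alpha Jw_0(2^\Lambda-1)\ge24\Lambda w_02^\Lambda\ge24n\Lambda/w_0 .$$

Finally, apply (3.6) to a row $i$ at $t=1$, where $E_i(1)\le2(|G|\bar\xi)_i+|b_i|$. We get
$$(G'\bar\xi-b)_i\le\zeta+\tfrac\eta2(|G|\bar\xi)_i+\tfrac\eta4|b_i| .$$
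Substituting $G'=G-\frac\eta2|G|$ proves the claim. ∎

### 3.1 Algorithm Implementation Details

The continuous-time description can be simulated exactly. Between events $\tilde z$ is constant, so $\theta_i$ and $E_i$ are affine in $t$. The integrals $Z_i=\int_0^tz_i$ and $\tilde Z_i=\int_0^t\tilde z_i$ then have closed forms.

For each $i$, we store these quantities as of its last access, the slopes of $\theta_i$ and $E_i$, and the value of $(A(Z-\tilde Z))_i$ when its period began. A coordinate can be brought up to date in $O(1)$ operations. Its next event time is found from linear equations and kept in a heap.

At an event of $i$, we bring $i$ and its neighbors in $A$ up to date and compute $\gamma_i$ from their integrals. We then carry out the event and revise their slopes and heap keys. This costs $O((1+\deg i)\log n)$ operations, where $\deg i$ counts the nonzeros in row $i$ of $A$. Each coordinate has
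$$O\big(J\Lambda\log(nJ\Lambda)\big)=O\big(\eta^{-1}\log^3(n/(\eta\zeta))\big)$$
events, whether or not $\xi^*$ exists. Summing over $i$ gives the bound in Theorem 3.2.

## 4 Restarting and Discussion

**An Obstruction.** Consider the $2\times2$ game with payoff $(p-\frac12)q$, where the minimizer chooses $p\in[0,1]$ and the maximizer chooses $q\in[0,1]$. Its gap is $(p-\frac12)^++q/2$, and $\kappa=4$. Start entropic mirror prox at $p=\frac12+\Delta$, $q=\Delta^2$, with $\Delta\le\frac14$ and stepsize at most one.

A prox step cannot increase $p$, and it multiplies $q$ by at most $e^\Delta$. During the first $1/(2\Delta)$ prox steps we therefore have $q\le2\Delta^2$, so each step lowers $p$ by at most $\Delta^2/2$. Averaging preserves these bounds. Under any rule for restarting at averages, the gap stays at least $\frac34\Delta$ during all these steps. Thus the time needed to halve the gap from a given point is not bounded in terms of $\kappa$.

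**Restarting on the Displacement.** Fix $x\in\mathcal X$, a number $\delta>0$, and a guess $K\ge1$ for $\kappa$. With $s$ the slacks in (2.1), set
$$\beta=\frac1{32HK},\quad\eta=\frac\beta{12},\quad\zeta=\frac1{400N^2K},\quad R=4NK\delta,\quad\bar s=\min\{s,2K\delta\}.$$
For $j\in\mathcal J_{\mathcal X}$, let $c_j=\max_{h\in j}c(h)$.

The variables are $d^+,d^-\ge0$, indexed by the nonempty sequences of the $x$-player, and $v^+,v^-\ge0$, indexed by $\mathcal J_{\mathcal Y}$. Write $d=d^+-d^-$ and $\hat d=d^++d^-$, with $d_\emptyset=\hat d_\emptyset=0$. Define $v$ and $\hat v$ in the same way. The vector $d$ is the change in strategy, and $v$ bounds the change in the opponent's best-response values. Let
$$F_\tau=(Md+\beta B\hat d)_\tau+\sum_{j\in\mathcal C_\tau}(v_j+\beta\hat v_j).$$
The *restart system* is
$$\sum_ad_{ja}=d_{p_j},\qquad d^-_{ja}\le\min\{x_{ja},R/c_j\}\qquad(j\in\mathcal J_{\mathcal X},\ a\in A_j), \tag{4.1}$$
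$$F_{ja}-(v_j-\beta\hat v_j)\le\tfrac34\bar s_{ja}\quad(j\in\mathcal J_{\mathcal Y},\ a\in A_j),\qquad F_\emptyset\le-\delta/8. \tag{4.2}$$
Each equation counts as two inequalities. The system has $O(N)$ rows, columns, and nonzeros.

To normalize it, let $\mu_\sigma=\max_\tau B_{\tau\sigma}$. Measure $d^\pm_\sigma$ in units of $R/\mu_\sigma$ and $v_j^\pm$ in units of $R$. Multiply the rows (4.1) by $c_j/R$, and divide the rows (4.2) by $2R$. Since $\mu_{p_j},\mu_{ja}\ge c_j$, all coefficients and right-hand sides now lie in $[-1,1]$.

The procedure $\mathrm{Refine}(x,\delta,K)$ runs Algorithm 1 on this system. It returns the strategy $x'\in\mathcal X$ that plays each action $a$ at infoset $j$ with probability proportional to $\max\{x_{ja}+d_{ja},0\}$, or uniformly if all these numbers vanish. If Algorithm 1 fails, it returns $x$. The procedure for the $y$-player is symmetric.

> **Algorithm 2: Restarted EFG Solver**
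>
> **Initialization:** any $(x,y)\in\mathcal X\times\mathcal Y$.
>
> While $\delta=\mathrm{Gap}(x,y)$ exceeds $\epsilon$, try $K=1,2,4,\dots$:
>
> 1. Compute $x'=\mathrm{Refine}(x,\delta,K)$ and $y'=\mathrm{Refine}(y,\delta,K)$.
> 2. If $(x',y)$ or $(x,y')$ has gap at most $\frac{15}{16}\delta$, restart from that pair.
>
> **Return:** $(x,y)$.

**Proposition 4.1.** *Suppose that $f(x)-f^*\ge\delta/2$ and that $\mathrm{dist}(x,x^*)\le K\delta$ for some $x^*\in\mathcal X^*$. Then the normalized restart system has a solution with entries in $[0,1]$.*

*Proof.* Let $d=(x^*-x)/2$, and let $d^\pm$ be its positive and negative parts. By the definition of $\mathrm{dist}$ and (2.2), every $y\in\mathcal Y$ satisfies
$$\langle|Md|,y\rangle\le K\delta/2,\qquad\langle B\hat d,y\rangle\le HK\delta. \tag{4.3}$$
In particular, $\mu_\sigma\hat d_\sigma\le HK\delta\le R$. Hence (4.1) holds, and the normalized $d^\pm$ lie in $[0,1]$.

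We claim that every pure $y$ satisfies
$$\langle Md,y\rangle\le-\delta/4+\tfrac12\langle\bar s,y\rangle. \tag{4.4}$$
With $s$ in place of $\bar s$, this follows from (2.1) and $\langle Mx^*,y\rangle\le f^*$. If $y$ plays a sequence whose slack was truncated, the right side of (4.4) is at least $K\delta/2$, and (4.3) applies.

Put $u=Md+\beta B\hat d-\frac34\bar s$. Define $v$ from the bottom of the treeplex upward by
$$v_j-\beta|v_j|=\max_a\Big\{u_{ja}+\sum_{j'\in\mathcal C_{ja}}(v_{j'}+\beta|v_{j'}|)\Big\},$$
and let $v^\pm$ be its positive and negative parts. This satisfies all rows of (4.2) except possibly the last.

The number $v_j+\beta|v_j|$ equals $v_j-\beta|v_j|$ times a factor in $[1-3\beta,1+3\beta]$. Let $y$ be the pure strategy that takes the maximizing actions. Unrolling the recursion gives $F_\emptyset=\sum_\tau y_\tau\chi_\tau u_\tau$, where each $\chi_\tau$ is a product of at most $H$ such factors. Thus $|\chi_\tau-1|\le4\beta H=1/(8K)$. By (4.3) and (4.4),
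$$F_\emptyset\le\langle u,y\rangle+\frac{\langle|u|,y\rangle}{8K}\le\Big(-\frac\delta4+\frac\delta{32}-\frac{\langle\bar s,y\rangle}4\Big)+\Big(\frac\delta{16}+\frac\delta{256}+\frac{\langle\bar s,y\rangle}8\Big)\le-\frac\delta8 .$$
Finally, (4.3) gives $|u_\tau|\le3K\delta$. Unrolling from infoset $j$ then shows that $|v_j|\le\frac{9/8}{1-\beta}\cdot3NK\delta\le R$. ∎

**Theorem 4.2.** *For every two-player zero-sum EFG with perfect recall and payoffs in $[-1,1]$, and every $\epsilon\in(0,1/2]$, Algorithm 2 returns a pair with $\mathrm{Gap}(x,y)\le\epsilon$. It uses $O(N)$ memory, and its number of operations is*
$$O\Big(NH\cdot\min\Big\{\kappa\,\log^4(N\kappa)\,\log\frac1\epsilon,\ \ \frac1\epsilon\log^4\frac N\epsilon\Big\}\Big).$$

To prove it, we show that the terms multiplied by $\beta$ in (4.2) absorb both the error of the solver and the cost of returning to the treeplex.

**Lemma 4.3.** *Under the hypotheses of Proposition 4.1, $x'=\mathrm{Refine}(x,\delta,K)$ satisfies $f(x')\le f(x)-\delta/16$.*

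*Proof.* By Proposition 4.1, Theorem 3.2 applies. Let $d^\pm,v^\pm$ be the output in the original units, and fix $y\in\mathcal Y$.

Consider a row of (4.2). The absolute values of the terms on its left side sum to at most $1+\beta$ times the sum of $(B\hat d)_\tau$ and the entries of $\hat v$ in that row. Since $\eta(1+\beta)\le\beta/2$ and $\frac34(1+\eta)\le1$, we obtain
$$\big(Md+\tfrac\beta2B\hat d\big)_{ja}+\sum_{j'\in\mathcal C_{ja}}v_{j'}-v_j\le s_{ja}+2\zeta R,$$
$$\big(Md+\tfrac\beta2B\hat d\big)_\emptyset+\sum_{j'\in\mathcal C_\emptyset}v_{j'}\le-(1-\eta)\tfrac\delta8+2\zeta R .$$
Multiply each inequality by the corresponding entry of $y$ and add. The terms in $v$ cancel, and (2.1) gives
$$\langle M(x+d),y\rangle+\tfrac\beta2\langle B\hat d,y\rangle\le f(x)-(1-\eta)\tfrac\delta8+2N\zeta R. \tag{4.5}$$

It remains to bound the effect of $e=x'-(x+d)$. Let $\rho_{ja}=\max\{-x_{ja}-d_{ja},0\}$. The approximate rows (4.1) give
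$$\Big|\sum_ad_{ja}-d_{p_j}\Big|\le\eta\Big(\hat d_{p_j}+\sum_a\hat d_{ja}\Big)+\frac{\zeta R}{c_j},\qquad\rho_{ja}\le2\eta\hat d_{ja}+\frac{\zeta R}{c_j}.$$
For the second bound, note that $\rho_{ja}>0$ only if $d^-_{ja}$ exceeds the right side of its row.

The nonnegative vectors $(x'_{ja})_a$ and $(x_{ja}+d_{ja}+\rho_{ja})_a$ are proportional, so their $\ell_1$ distance is the absolute difference of their sums. Therefore
$$\sum_a|e_{ja}|\le|e_{p_j}|+\Big|\sum_ad_{ja}-d_{p_j}\Big|+2\sum_a\rho_{ja}\le|e_{p_j}|+\psi_j,$$
where
$$\psi_j=\eta\hat d_{p_j}+5\eta\sum_a\hat d_{ja}+3|A_j|\zeta R/c_j .$$

Assign to each node $h$ the mass $c(h)y_{\tau(h)}|e_{\sigma(h)}|$. The root has mass zero. At chance nodes and nodes of the $y$-player, the masses of the children sum to the mass of the parent. At a node $h$ in an infoset $j$ of the $x$-player, they exceed it by at most $c(h)y_{\tau(h)}\psi_j$. The total mass of the leaves is $\langle C|e|,y\rangle$. Using $c(h)\le c_j$, we conclude that
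$$\langle Me,y\rangle\le\langle C|e|,y\rangle\le6\eta\langle B\hat d,y\rangle+3N\zeta R .$$

Add this to (4.5). Since $6\eta=\beta/2$ and $5N\zeta R=\delta/20$,
$$\langle Mx',y\rangle\le f(x)-(1-\eta)\frac\delta8+\frac\delta{20}\le f(x)-\frac\delta{16}.$$
Maximizing over $y$ finishes the proof. ∎

*Proof of Theorem 4.2.* When the gap is $\delta$, one player has exploitability between $\delta/2$ and $\delta$. That player's strategy is within distance $\min\{\kappa\delta,2\}$ of an optimal one. By Lemma 4.3, a restart occurs once $K\ge K_\delta:=\min\{\kappa,2/\delta\}$, if not earlier.

By Theorem 3.2, a call to Refine costs $O(NHK\log^4(NK))$ operations, even when $K$ is too small. A gap evaluation costs $O(N)$. As the guesses double, the restart costs $O(NHK_\delta\log^4(NK_\delta))$.

The gap starts at most $2$ and shrinks by a factor $15/16$ at each restart. There are thus $O(\log(1/\epsilon))$ restarts, which gives the first bound. The values of $1/\delta$ sum to $O(1/\epsilon)$, which gives the second. ∎

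**Discussion.** Theorem 4.2 gives a constructive answer to the restarting question of [7]. Multiplicative updates achieve a linear rate governed by sharpness when they act on the displacement from the restart point. The structure that matters is how much play must change to remove exploitability. Updating each coordinate according to its exposure then makes the cost of a digit nearly linear in the size of the tree, for given $H$ and $\kappa$.

The result has limits. It concerns a new restart scheme, and it does not explain the speedups that [7] observed for restarted CFR$^+$. The number $\kappa$ can be very large, in which case the second bound of Theorem 4.2 applies. We work in exact real arithmetic, have not optimized constants or logarithms, and report no experiments. It remains open whether the factor $H$ can be removed.
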